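# Nonlinear stability of the dipolar-quadrupolar Bose-Einstein condensate: Decay of perturbations into Bogoliubov waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the non-integral Gross-Pitaevskii equation for three-dimensional Bose-Einstein condensates (BECs) of particles with electric dipole and quadrupole moments. Andreev found that its Bogoliubov spectrum is real. We prove that the uniform state is asymptotically stable under the full nonlinear equation. Every small, smooth, localized perturbation exists for all time, decays as $1/t$, and approaches a packet of linear Bogoliubov waves. For Andreev's quadrupole tensor this holds at every repulsive short-range interaction and at all magnitudes of both moments, including those for which the spectrum is not convex. The main step is an algebraic property of the spectrum: two waves with equal group velocities are never in resonance with a third.

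## I. Introduction

Work on dipolar quantum gases [1] has been extended to particles with quadrupole moments. Solitons were considered in Ref. [2], and rotons of two-dimensional condensates in Ref. [3]. In Ref. [4] Andreev coupled the Gross-Pitaevskii equation to the electric field of aligned dipoles and quadrupoles. He obtained the Bogoliubov spectrum and concluded from its positivity that it is stable.

That conclusion concerns the linearized equation. The Bogoliubov waves interact through quadratic terms and have three-wave resonances. Moreover, the quadrupolar term contains as many derivatives as the kinetic energy. The equation is therefore quasilinear as well as nonlocal, and energy conservation does not give global smooth solutions.

For the contact interaction, asymptotic stability of the uniform state was proved by Gustafson, Nakanishi and Tsai [5]; see also Ref. [6]. Audiard and Haspot [7] extended it to the local quasilinear Euler-Korteweg system, and You [8] treated the charged condensate. These results all concern isotropic spectra. For dipoles, de Laire [9] proved global existence on a nonzero background, and scattering is known for clouds whose density vanishes at infinity [10]. We know of no proof that perturbations of the uniform state decay in the dipolar case, and no global existence theorem in the quadrupolar case.

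We prove both. We use the method of space-time resonances [5, 11] and a version of the bilinear estimate of Ref. [5]. The new ingredients are the absence of space-time resonances for the anisotropic spectrum, and a $1/t$ decay estimate that survives its caustics.

Section II gives the model and the theorem. Section III establishes the required properties of the spectrum. Section IV proves the theorem. Section V discusses its scope.

## II. Model

The equations of Ref. [4], with the chemical potential subtracted, are

$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\Delta+g(n-n_0)-\mathbf d\cdot\mathbf E-\frac16Q^{\alpha\beta}\partial^\alpha E^\beta\Big]\Psi,$$

$$\nabla\cdot\mathbf E=-4\pi\Big(\mathbf d\cdot\nabla-\frac16Q^{\alpha\beta}\partial^\alpha\partial^\beta\Big)n,\qquad \nabla\times\mathbf E=0. \tag{1}$$

Here $n=|\Psi|^2$, $g>0$, the tensor $Q$ is real and symmetric, and $\mathbf E$ vanishes at infinity.

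Put $\Psi=\sqrt{n_0(1+r)}\,e^{i\phi}$, absorb $\hbar/2m$ into the time, and eliminate $\mathbf E$. This gives $\partial_tr=\delta\mathcal H/\delta\phi$ and $\partial_t\phi=-\delta\mathcal H/\delta r$, where

$$\mathcal H=\int\Big[(1+r)|\nabla\phi|^2+\frac{|\nabla r|^2}{4(1+r)}+\frac12\,rVr\Big]dx,$$

$$V(k)=\frac{2mn_0}{\hbar^2}\Big[g+\frac{4\pi(\mathbf d\cdot k)^2}{|k|^2}+\frac{\pi(k\cdot Qk)^2}{9|k|^2}\Big].$$

We identify functions of $k$ with Fourier multipliers. The Bogoliubov spectrum $\omega^2=|k|^4+2|k|^2V$ is

$$\omega^2=|Bk|^2+|k|^4+(k\cdot Tk)^2, \tag{2}$$

where $B$ and $T$ are the matrices defined by

$$|Bk|^2=\frac{4mn_0}{\hbar^2}\big[g|k|^2+4\pi(\mathbf d\cdot k)^2\big],\qquad T=\frac{2\sqrt{\pi mn_0}}{3\hbar}\,Q .$$

The complex amplitude $Z=r+2i|k|^2\omega^{-1}\phi$ obeys

$$\partial_tZ=-i\omega Z+\mathcal N(Z), \tag{3}$$

$$\mathcal N=-2\nabla\cdot(r\nabla\phi)-\frac{2i|k|^2}{\omega}\Big[|\nabla\phi|^2+\frac{r\Delta r}{2(1+r)}+\frac{|\nabla r|^2}{4(1+r)^2}\Big].$$

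Both outer multipliers in $\mathcal N$ are $O(|k|)$. The quadratic part of the energy is $\mathcal H_2(Z)=\|\omega Z/2|k|\,\|_2^2$, which is comparable to $\|Z\|_{H^1}^2$.

Let $T_1\le T_2\le T_3$ be the eigenvalues of $T$. We assume

$$T_1T_2>-1,\qquad T_2T_3>-1 . \tag{4}$$

In Ref. [4] only $Q^{xz}=Q^{zx}$ is nonzero. Then $T_2=0$, so (4) holds at every quadrupole strength. Condition (4) also holds for purely dipolar gases, and for any tensor with $\|T\|<1$.

**Theorem.** *Let $g>0$, let $\mathbf d$ be arbitrary, and assume (4). There are integers $N>S\ge15$ and numbers $\varepsilon_0,\gamma>0$ with the following property. If $\varepsilon=\|\langle x\rangle Z(0)\|_{H^N}\le\varepsilon_0$, then Eq. (3) has a unique solution in $C([0,\infty);H^{N-1})$, and*

$$\|r(t)\|_\infty+\|\nabla\phi(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1}.$$

*There is a profile $f_+$ such that*

$$\|x(e^{it\omega}Z(t)-f_+)\|_{H^S}\lesssim\varepsilon^2\langle t\rangle^{-\gamma},\qquad \|Z(t)-e^{-it\omega}f_+\|_\infty\lesssim\varepsilon^2\langle t\rangle^{-1-\gamma}.$$

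*All the energy is carried away by these linear waves: $\mathcal H=\mathcal H_2(f_+)$.*

Here $\langle x\rangle=(1+|x|^2)^{1/2}$. The number $\varepsilon$ is comparable to $\|\langle x\rangle r(0)\|_{H^N}+\|\langle x\rangle\nabla\phi(0)\|_{H^{N-1}}$.

The signs $\lesssim$ and $\approx$ allow constants that depend on $B$, $T$ and $N$. An exponent $C$ depends only on $B$ and $T$. For dyadic $M$, $P_M$ is a smooth projection on $|k|\approx M$, and $f_M=P_Mf$. We use Mikhlin's multiplier theorem and Hardy's inequality

$$\|\langle k\rangle^s|k|^{-1}\hat f\|_2\lesssim\|\langle k\rangle^s\nabla\hat f\|_2,\qquad s\ge0 .$$

The latter controls the commutators of $x$ with multipliers that are discontinuous at $k=0$.

## III. Bogoliubov spectrum

Formula (2) says that $\omega$ is the length of a vector:

$$\omega=|F|,\qquad F(k)=(Bk,q(k)),\qquad q(k)=(|k|^2,\;k\cdot Tk).$$

Write $F/\omega=(a,c)$, so that $|a|^2+|c|^2=1$.

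At small $k$ we have $\omega=|Bk|+b(k)$ with $b=|q|^2/2|Bk|+O(|k|^5)$. This expansion can be differentiated, and it gives

$$|\nabla^lb|\lesssim|k|^{3-l},\qquad k\cdot\nabla^2b\,k\gtrsim|k|^3 . \tag{5}$$

### A. Curvature and decay of linear waves

For the tensor of Ref. [4], $T=\mathrm{diag}(-T_3,0,T_3)$ in principal axes, and

$$|q(s,0,1)|^2=1+T_3^2+2(1-T_3^2)s^2+O(s^4).$$

The spectrum is therefore not convex when $T_3>1$. The following weaker property remains.

**Lemma 1.** *Assume (4), and allow also $B=0$. At each $k\ne0$ the Hessian $\nabla^2\omega$ is positive definite on some plane. For every $v$, the solutions of $\nabla\omega(k)=v$ are isolated.*

*Proof.* Convexity of the Euclidean norm gives

$$e\cdot\nabla^2\omega\,e\ \ge\ 2c\cdot q(e)=\frac{2|k|^2}{\omega}\,e\cdot(1+\zeta T)e,\qquad \zeta=\frac{k\cdot Tk}{|k|^2}\in[T_1,T_3].$$

By (4), $1+\zeta T_2>0$. In principal axes the Hessian is thus positive on the plane $e^{(1)}=0$ if $\zeta\ge0$, and on the plane $e^{(3)}=0$ if $\zeta\le0$. It is positive definite if $\zeta=0$.

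For invertible $B$ and small $k$, the Hessian of $|Bk|$ annihilates $k$ and is positive across $k$. Hence (5) gives

$$e\cdot\nabla^2\omega\,e\gtrsim|e_\perp|^2/|k|+|k||e|^2, \tag{6}$$

where $e_\perp$ is the part of $e$ orthogonal to $k$.

Let $X$ be the set of non-isolated solutions of $\nabla\omega=v$. It is bounded because $|\nabla\omega|\ge|k|$. It stays away from the origin by (6), or by homogeneity if $B=0$. So $X$ is compact, and $\zeta\ne0$ on it.

Near a point of $X$ with $\zeta>0$, the second and third components of $\nabla\omega=v$ define an analytic curve parametrized by $k^{(1)}$. The first component holds at points accumulating on this curve, so it holds identically. Therefore $k^{(1)}$ has no maximum on the compact set $X\cap\{\zeta>0\}$, which must be empty. The case $\zeta<0$ is the same with $k^{(3)}$. ∎

**Lemma 2.** *There is a finite $p\ge24$ such that, with $1/p'=1-1/p$ and $1/\tilde p=1/2+1/p$,*

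$$\|e^{-it\omega}f_M\|_p\lesssim M^{5/4}\langle M\rangle^2\langle t\rangle^{-1}\|xf_M\|_2, \tag{7}$$

$$\Big\|\int e^{it\omega}P_Mh(t)\,dt\Big\|_2\lesssim M^{2/p}\|h\|_{L^{p'}_tL^{\tilde p}_x}. \tag{8}$$

*Proof.* After rescaling lengths by $M$, the evolution is convolution with

$$\mathcal K(x)=\int e^{ik\cdot x-i\tau\Omega(k)}\chi(k)\,dk,\qquad \Omega(k)=\frac{\omega(Mk)}{M\langle M\rangle},\qquad\tau=M\langle M\rangle t .$$

Here $\chi$ is a fixed cutoff to an annulus. The phases $\Omega$, together with their limits at $M=0$ and $M=\infty$, form a compact family. Put $\mu=\min(M,1)$ and let $\tau\ge1$.

Divide the range of $(M,k)$ into finitely many small pieces. By Lemma 1 and (6), each piece has coordinates $k=(k',s)$ in which the Hessian in $k'$ is uniformly positive. Write $x=(x',y)$ for the dual coordinates. Stationary phase in $k'$ [12, Theorem 7.7.6] shows that the piece contributes

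$$\tau^{-1}\int e^{iys-i\tau\varphi(s)}u(s)\,ds+O(\tau^{-2}). \tag{9}$$

The function $\varphi(s)$ is the critical value of $\Omega-k'\cdot x'/\tau$. The amplitude $u$ is bounded in $C^1$, and neither $\varphi$ nor $u$ depends on $y$.

In particular $|\mathcal K|\lesssim1/\tau$, so $\|e^{-it\omega}P_M\|_{L^1\to L^\infty}\lesssim M^2/|t|$. The standard $TT^*$ argument [13] gives (8).

For small $M$, $\varphi''$ is a Schur complement of $\nabla^2\Omega$, so $\varphi''\gtrsim M^2$ by (6). For the other $M$, the analytic function $\varphi'$ is not constant, since otherwise $\nabla\Omega$ would be constant along a curve. By compactness we can arrange that on each piece $|\varphi^{(j)}|\gtrsim\mu^2$ for some $j$ with $2\le j\le\nu+1$, where $\nu$ is fixed. Consequently $\varphi''$ has a bounded number of zeros, and each set $\{|\varphi'-v|\le\delta\}$ has measure $\lesssim(\delta/\mu^2)^{1/\nu}$.

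Let $1\le R\le\tau$ and $|y-y_0|\le R$. Split the integral in (9) according to whether $|\tau\varphi'-y_0|\le2\sqrt{R\tau}$. Plancherel's theorem bounds the squared $L^2_y$ norm of the first part by the measure of that set. The second part is $O((R\tau)^{-1/2})$ by van der Corput's lemma. Integrating over $x'$, we obtain

$$\sup_{x_0}\|\mathcal K\|_{L^2(|x-x_0|\le R)}\lesssim\mu^{-4\beta}(R/\tau)^{1+\beta},\qquad\beta=\min\Big(\frac1{4\nu},\frac1{32}\Big).$$

For $h$ supported in $|x|\le R$, this bounds $\|\mathcal K*h\|_\infty/\|h\|_2$. We also have $\|\mathcal K*h\|_2\lesssim\|h\|_2$. Choose $p\ge24$ with $(1+\beta)(1-2/p)>1$ and interpolate between the two bounds.

For general $h$, sum over dyadic shells of radius $R\le\tau$, and treat $|x|>\tau$ by Bernstein's inequality. The result is

$$\|\mathcal K*h\|_p\lesssim\mu^{-4\beta}\tau^{-1}\|\langle x\rangle h\|_2 .$$

This bound is immediate for $\tau\le1$. Undoing the scaling and using Hardy's inequality produces the factor $M^{3/2-3/p}\mu^{-4\beta}\langle M\rangle^{-1}t^{-1}$. Since $3/p+4\beta\le1/4$, this proves (7) for $t\ge1$. For $t\le1$, Bernstein's and Hardy's inequalities suffice. ∎

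### B. Waves with equal group velocities

Resonant waves can interact for a long time only if they travel together. The next lemma excludes this. It does not require (4).

**Lemma 3.** *Let $k_1,k_2\neq0$ and $\nabla\omega(k_1)=\nabla\omega(k_2)$, and write $\omega_i=\omega(k_i)$. Then*

$$\omega(k_1+k_2)>\omega_1+\omega_2, \tag{10}$$

$$\omega(k_1-k_2)>|\omega_1-\omega_2|\qquad\text{if }k_1\ne k_2. \tag{11}$$

*Moreover, for $k,e\ne0$,*

$$\nabla^2\omega(k)\,e=0\ \Longrightarrow\ |e\cdot\nabla\omega(k)|<|Be|. \tag{12}$$

*Proof.* Let $v$ be the common velocity. Put $n_i=(a_i,c_i)=F(k_i)/\omega_i$ and $w=q(k_1+k_2)-q(k_1)-q(k_2)$.

Compute $v\cdot k_2$ first from $\nabla\omega(k_1)$ and then from $\nabla\omega(k_2)$. This gives

$$\omega_2\,a_1\cdot a_2+c_1\cdot w=\omega_2(1+|c_2|^2). \tag{13}$$

The same identity holds with the indices exchanged.

Since $F(k_1+k_2)=\omega_1n_1+\omega_2n_2+(0,w)$, we get

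$$n_1\cdot F(k_1+k_2)=\omega_1+\omega_2+\omega_2\,c_2\cdot(c_1+c_2),$$

$$n_2\cdot F(k_1+k_2)=\omega_1+\omega_2+\omega_1\,c_1\cdot(c_1+c_2).$$

The first components of $c_1$ and $c_2$ are positive, so $c_1+c_2\ne0$. At least one of the two last terms is therefore positive. This proves (10).

For (11), put

$$z=q(k_1-k_2)=\omega_1c_1+\omega_2c_2-w\ne0,\qquad h_i=\omega_i|c_i|^2,\qquad Y=(\omega_1-\omega_2)(h_1-h_2).$$

Expanding the squares gives

$$\omega(k_1-k_2)^2-(\omega_1-\omega_2)^2=\omega_1\omega_2|a_1-a_2|^2+|z|^2-Y. \tag{14}$$

If $Y\le0$, this is positive. Otherwise we use the following consequence of (13):

$$(c_1-c_2)\cdot z=2(h_1-h_2)+\tfrac12(\omega_1-\omega_2)|n_1-n_2|^2 .$$

For $Y>0$ the terms on the right cannot cancel, so $c_1\neq c_2$ and

$$|c_1-c_2||z|\ge2|h_1-h_2|+\tfrac12|\omega_1-\omega_2||c_1-c_2|^2\ge2\sqrt Y\,|c_1-c_2| .$$

Thus $|z|^2\ge4Y$, and (14) is again positive.

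For (12), differentiate the identity $k\cdot\nabla\omega=2\omega-|Bk|^2/\omega$ along $e$. If $\nabla^2\omega\,e=0$, the result is

$$(1+|a|^2)\,e\cdot\nabla\omega=2a\cdot Be .$$

Since $|a|<1$, (12) follows. ∎

### C. Resonance denominators

The quadratic terms oscillate with the phases

$$\Phi(\xi,\eta)=\omega(\xi)+\sigma_1\omega(k_1)+\sigma_2\omega(k_2),\qquad k_1=\xi-\eta,\quad k_2=\eta,\quad\sigma_i=\pm1 .$$

Consider a dyadic block $|\xi|\approx M_0$, $|k_1|\approx M$, $|k_2|\approx M_2\le M$. Then $M_0\lesssim M$, and the shortest of the three vectors has length comparable to $\Lambda=M_0M_2/M$.

Put $\lambda=MM_2$. For a symbol $A(\xi,\eta)$, define

$$[A]=\sup_{|\xi|\approx M_0}\ \lambda^{-3/2}\sum_{l\le2}\lambda^l\|\nabla_\eta^lA\|_{L^2_\eta}.$$

**Lemma 4.** *Let $\Gamma$ be supported in the block, with $|\nabla_\eta^l\Gamma|\lesssim M_0M_2^{-l}\langle M\rangle^C$ for $l\le3$. Then each component of $\Gamma\nabla_\xi\Phi$ can be written as $A\Phi+\lambda\mathbf A\cdot\nabla_\eta\Phi$, where*

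$$[A]+[\mathbf A]+[\lambda\nabla_\eta\cdot\mathbf A]\lesssim M^{-7/4}\langle M\rangle^C. \tag{15}$$

*Proof.* Let $G^2=\Phi^2+\lambda^2|\nabla_\eta\Phi|^2$. For the component $\partial_\xi\Phi$, take

$$(A,\mathbf A)=\Gamma\,\partial_\xi\Phi\;(\Phi,\lambda\nabla_\eta\Phi)/G^2 .$$

We bound $\lambda^l\nabla_\eta^l(A,\mathbf A)$ pointwise for $l\le3$. Set $k_0=-\xi$ and $\sigma_0=1$, so that $k_0+k_1+k_2=0$.

Suppose first that all three signs agree, or that the vector with the exceptional sign is much shorter than $M$. Then $|\Phi|\gtrsim M$, and Leibniz's rule gives the bound $\langle M\rangle^C$.

In the remaining case the exceptional vector has length $\approx M$. Hence $M_0\ll M$ forces $\sigma_1=-\sigma_2$, and $M_2\ll M$ forces $\sigma_1=-1$. In both situations the two large terms of $\Phi$ form a difference. The mean value theorem gives, for $l\ge1$,

$$\lambda^l|\nabla^l_\eta\Phi|\lesssim\Lambda M^l\langle M\rangle,\qquad M_0|\nabla_\xi\Phi|\lesssim\Lambda\langle M\rangle,\qquad M_0\lambda^l|\nabla_\eta^l\nabla_\xi\Phi|\lesssim\Lambda M\langle M\rangle^C. \tag{16}$$

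*Long waves.* Let $M\le M_*$, a small constant. Use coordinates in which $B=1$; this changes lengths by bounded factors.

Let $k',k''$ be the two vectors of equal sign, and let $\theta$ be the distance between their unit vectors. Then $|k'||k''|\approx\Lambda M$. The three unit vectors $e_i=\sigma_ik_i/|k_i|$ are within $\theta$ of one another, because the exceptional one lies between the other two.

We have $\pm\Phi=\Phi_0-\Phi_1$, where

$$\Phi_0=|k'|+|k''|-|k'+k''|=\frac{|k'||k''|\theta^2}{|k'|+|k''|+|k'+k''|}\approx\Lambda\theta^2,$$

$$\Phi_1=\int_0^1\!\!\int_0^1k'\cdot\nabla^2b(sk'+s'k'')\,k''\,ds\,ds' .$$

By (5), $|\Phi_1|\lesssim\Lambda M^2$, and $\Phi_1\gtrsim\Lambda M^2$ when $\theta$ is small. Thus $|\Phi|\gtrsim\Lambda(\theta+M)^2$ unless $\theta\approx M$.

The mean value theorem, applied to $b$ as in (16), gives

$$\nabla_\eta\Phi=e_2-e_1+O(MM_0),\qquad\nabla_\xi\Phi=e_1-e_0+O(MM_2).$$

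If $\theta\approx M$, then

$$|e_2-e_1|\ge\frac{|k'\times k''|}{|k_1||k_2|}\approx M_0,$$

so $\lambda|\nabla_\eta\Phi|\gtrsim\Lambda M^2$. Also $|e_1-e_0|\lesssim\theta M_2/M$ for every $\theta$. This is clear if $M_2\approx M$, and it follows from the same cross product if $M_2\ll M$. Altogether,

$$G\gtrsim\Lambda(\theta+M)^2,\qquad M_0|\nabla_\xi\Phi|\lesssim\Lambda(\theta+M).$$

With (16), Leibniz's rule yields

$$\lambda^l|\nabla^l_\eta(A,\mathbf A)|\lesssim(\theta+M)^{-1}\le(|e_2-e_0|+M)^{-1}.$$

At fixed $\xi$, the square of the last expression has $\eta$ integral $\lesssim M_2^3\log(1/M)$. The left side of (15) is therefore $\lesssim M^{-3/2}\log^{1/2}(1/M)$.

*Other waves.* Let $M>M_*$. By (16), it is enough to show that $G\gtrsim\Lambda M^{-C}$. Let $\Theta(R)$ be the infimum of

$$\frac{|\Phi|+|k_2||\nabla_\eta\Phi|}{\min_i|k_i|}$$

over all triples of nonzero vectors with $M_*\lesssim|k_1|\le R$ and $|k_2|\lesssim|k_1|$.

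We claim that $\Theta(R)>0$. Take a convergent minimizing sequence, with $k_1\to k\neq0$. There are three possibilities.

1. No vector tends to zero. Then $\Phi$ and $\nabla_\eta\Phi$ cannot both vanish in the limit. For $\sigma_1=\sigma_2$ this follows from (10). For $\sigma_1=-\sigma_2$ it follows from (11), applied to $k_1$ and $-k_2$.

2. The vector $k_2$ tends to zero, with limiting direction $e$. Then $|\nabla_\eta\Phi|\to|\nabla\omega(k)\pm\nabla_e|Be||$. This is nonzero, since $k\cdot\nabla\omega(k)>|Bk|\ge|k\cdot\nabla_e|Be||$.

3. The vector $\xi$ tends to zero, with limiting direction $e$. If $\sigma_1=\sigma_2$, the quotient diverges. Otherwise $\Phi/|\xi|\to|Be|\pm e\cdot\nabla\omega(k)$ and $|\nabla_\eta\Phi|/|\xi|\to|\nabla^2\omega(k)e|$. By (12), these limits are not both zero.

This proves the claim. The function $\Theta$ is semialgebraic by the Tarski-Seidenberg theorem. A positive semialgebraic function of one variable decreases at most like a power at infinity [12, Appendix A.2]. Hence $\Theta(R)\gtrsim R^{-C}$. ∎

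## IV. Nonlinear stability

Put $\gamma=1/2p$, $N=2J+1$ and $S=N-L$. The integer $L\ge7$ is fixed in Sec. IV B and depends only on $B$ and $T$. We then take $J$ so large that $S\ge\max(J+6,15)$.

Let $\Pi$ be a smooth even cutoff to $|k|\le K$. We first replace $\mathcal N(Z)$ by $\Pi\mathcal N(\Pi Z)$, and $Z(0)$ by $\Pi Z(0)$. The new equation has the Hamiltonian $\mathcal H_2(Z)+(\mathcal H-\mathcal H_2)(\Pi Z)$.

This is an ordinary differential equation for band-limited functions with $\langle x\rangle Z\in L^2$. Its solution continues as long as that norm is bounded and $|\Pi r|\le1/2$. All the estimates below are uniform in $K$, so we omit $\Pi$.

Let $f=e^{it\omega}Z$. Fix $C_0$ such that $\|xf(0)\|_{H^S}\le C_0\varepsilon/2$, and suppose that on some time interval

$$\|xf(t)\|_{H^S}\le C_0\varepsilon. \tag{17}$$

Hardy's inequality and (7) give

$$\|f_M\|_2+M\|xf_M\|_2\lesssim\varepsilon M\langle M\rangle^{-S},$$

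$$\|Z_M\|_p\lesssim\varepsilon M^{5/4}\langle M\rangle^{2-S}\langle t\rangle^{-1},\qquad\|Z\|_{W^{S-4,p}}\lesssim\varepsilon\langle t\rangle^{-1}. \tag{18}$$

The outer multipliers in $\mathcal N$ are $O(|k|)$. Placing one factor in $L^2$ and the others in $L^\infty$, we also get

$$\langle t\rangle\|\partial_tf_M\|_2\lesssim\varepsilon^2M\langle M\rangle^{7-S}. \tag{19}$$

### A. Higher derivatives

**Lemma 5.** *Under (17), for small $\varepsilon$,*

$$\|Z\|_{H^N}\lesssim\varepsilon\langle t\rangle^\gamma,\qquad\|xZ\|_{H^{N-2}}\lesssim\varepsilon\langle t\rangle^{1+\gamma}. \tag{20}$$

*Proof.* We use the classical device of trading two space derivatives for one time derivative [14]. Assign the order $2i+|\alpha|$ to $\partial_t^i\partial^\alpha r$, and the order $2i+|\alpha|+1$ to $\partial_t^i\partial^\alpha\nabla\phi$. Then $\mathcal N$ has total order two, counting the outer divergence.

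Use Eq. (3) to eliminate time derivatives in the algebras $W^{s,p}$, $s\geq1$. By (18), every factor of order at most $J+1$ is then bounded in $L^\infty$ by a quantity $\kappa(t)\approx\varepsilon/\langle t\rangle$.

Let $\mathcal L(t)$ be the linearization of Eq. (3) about $Z(t)$. Its Hamiltonian $\mathcal E_t(W)$ is half the second variation of $\mathcal H$.

The difference $\mathcal E_t-\mathcal H_2$ is a quadratic form in the variations of $(r,\nabla r,\nabla\phi)$. Its coefficients and their time derivatives are $O(\kappa)$. Hence $\mathcal E_t(W)\approx\|W\|_{H^1}^2$.

A Hamiltonian flow conserves its own Hamiltonian at frozen time. Every solution of $\partial_tW=\mathcal LW+\mathcal F$ therefore satisfies

$$\frac d{dt}\mathcal E_t(W)^{1/2}\lesssim\kappa\,\mathcal E_t(W)^{1/2}+\|\mathcal F\|_{H^1}. \tag{21}$$

Put $Z_j=\partial_t^jZ$ and $U=\sum_{j\le J}\|Z_j\|_{H^{N-2j}}$. A monomial of total order at most $2J+3$ has at most one factor of order above $J+1$. For $j<J$ it follows that

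$$\|Z_{j+1}+i\omega Z_j\|_{H^{N-2j-2}}\lesssim\kappa U .$$

We have $\omega\approx|k|^2$ at large $k$, and $\kappa$ is small. Using this relation in both directions gives

$$U\approx\|Z\|_{H^N}\approx\sum_{j\le J}\mathcal E_t(Z_j)^{1/2}.$$

Now write $\partial_tZ_j=\mathcal LZ_j+\mathcal F_j$. Here $\mathcal F_0=\mathcal N(Z)-\mathcal N'(Z)Z$ and $\mathcal F_1=0$. For $j\ge2$, no factor in $\mathcal F_j$ carries all $j$ time derivatives.

Each factor that occurs in $\|\mathcal F_j\|_{H^1}$ therefore has order at most $\max(2j+1,3)$. Thus $\|\mathcal F_j\|_{H^1}\lesssim\kappa U$. Gronwall's inequality applied to (21) gives $U\lesssim\varepsilon\langle t\rangle^{O(\varepsilon)}$.

For the weighted bound, put $U'=\sum_{j<J}\|xZ_j\|_{H^{N-2-2j}}$. Repeat the argument with the weight placed on the factor of highest order. This gives

$$U+U'\approx U+\|xZ\|_{H^{N-2}}\approx U+\sum_{j<J}\mathcal E_t(xZ_j)^{1/2}.$$

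The function $xZ_j$ has the forcing $x\mathcal F_j+[x,\mathcal L]Z_j$. The term $[x,\omega]Z_j$ contributes $O(U)$ in $H^1$.

The remaining commutators differentiate one multiplier in $k$. By Hardy's inequality they contribute $O(\kappa(U+U'))$, as does $x\mathcal F_j$. A second application of (21) gives $U'\lesssim\varepsilon\langle t\rangle^{1+O(\varepsilon)}$. ∎

### B. Quadratic interactions

The quadratic contribution to $f(t_2)-f(t_1)$ is a sum of terms

$$\hat I(\xi)=\int_{t_1}^{t_2}\!\!\int e^{it\Phi}\,\Gamma(\xi,\eta)\,\hat f_1(t,\xi-\eta)\,\hat f_2(t,\eta)\,d\eta\,dt .$$

Here $f_1$ and $f_2$ are dyadic pieces of $f$ or $\bar f$, at frequencies $M\ge M_2$. We denote the corresponding pieces of $Z$ or $\bar Z$ by $Z^{(1)}$ and $Z^{(2)}$.

On $|\xi|\approx M_0$, the symbol $\Gamma$ satisfies the hypothesis of Lemma 4, because the outer multipliers in $\mathcal N$ are $O(|\xi|)$. Also

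$$[\Gamma/M]+[\nabla_\xi\Gamma]\lesssim M^{-3/2}\langle M\rangle^C .$$

We estimate $P_{M_0}xI$, that is, $\nabla_\xi\hat I$ on $|\xi|\approx M_0$.

Symbols are removed as in Ref. [5]. Write $A(\xi,\eta)=\int\check A(\xi,y)e^{iy\cdot\eta}dy$. A bilinear expression with symbol $A$ then equals $\int\check A(\xi,y)I_y(\xi)\,dy$. Here $I_y$ is the same expression with symbol one and with its second factor translated by $y$.

The Cauchy-Schwarz inequality in $y$, with weight $\langle\lambda y\rangle^2$, gives

$$\Big\|\int\check A\,I_y\,dy\Big\|_{L^2(|\xi|\approx M_0)}\lesssim[A]\,\sup_y\|I_y\|_{L^2(|\xi|\approx M_0)}. \tag{22}$$

Since $A$ does not depend on time, $I_y$ may contain the time integral.

*Late times.* Let $t_1\ge1$. When $\nabla_\xi$ falls on the exponential, Lemma 4 turns the factor $it\Gamma\nabla_\xi\Phi\,e^{it\Phi}$ into

$$(At\partial_t+\lambda\mathbf A\cdot\nabla_\eta)\,e^{it\Phi}.$$

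Integrate by parts in $t$ and in $\eta$. Include also the terms in which $\nabla_\xi$ falls on $\Gamma$ or on $\hat f_1$.

Apart from boundary terms in $t$, every resulting integral has a symbol obeying (15). Its two factors can be placed in $L^2$ and $L^p$ in one of the following ways:

$$\big(\|f_2\|_2+\lambda\|xf_2\|_2+t\|\partial_tf_2\|_2\big)\,\|Z^{(1)}\|_p,$$

$$\big((M+\lambda)\|xf_1\|_2+t\|\partial_tf_1\|_2\big)\,\|Z^{(2)}\|_p .$$

By (18), (19) and $M_2\le M$, each of these is

$$\lesssim\varepsilon^2M_2M^{5/4}\langle M\rangle^{C-S}\,t^{-1}.$$

We now apply (22), (8) and Hölder's inequality. The $L^{p'}$ norm of $1/t$ over $t\ge t_1$ is comparable to $t_1^{-1/p}$. Also $M^{-7/4}M_2M^{5/4}\le M_2^{1/2}$.

For the boundary terms, put $1/p_1=1/2-1/2p$. Bernstein's inequality and interpolation between the $L^2$ and $L^p$ bounds (18) give

$$t\|P_{M_0}(Z^{(1)}Z^{(2)})\|_2\lesssim tM_0^{3/2p}\|Z^{(1)}\|_p\|Z^{(2)}\|_{p_1}\lesssim\varepsilon^2M_0^{3/2p}M_2M^{5/4}\langle M\rangle^{C-S}t^{-1/p}.$$

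The same bound holds with $Z^{(2)}$ translated. Combining the two kinds of terms,

$$\|P_{M_0}xI\|_2\lesssim\varepsilon^2M_0^{1/p}M_2^{1/2}\langle M\rangle^{C_1-S}\,t_1^{-1/p}. \tag{23}$$

*Early times.* The Cauchy-Schwarz inequality in $\eta$ gives directly

$$\|P_{M_0}xI\|_2\lesssim M_0^{3/2}\langle M\rangle^C\int_{t_1}^{t_2}\big(\langle t\rangle\|f_1\|_2+\|xf_1\|_2\big)\|f_2\|_2\,dt .$$

Use (18) for $f_2$. For $f_1$, use (18) if $M\le1$. If $M>1$, use (20) together with $\|xf_M\|_2\lesssim\|xZ_M\|_2+tM\|Z_M\|_2$. This gives

$$\|P_{M_0}xI\|_2\lesssim\varepsilon^2M_0^{1/p}M_2^{1/2}\langle M\rangle^{C_1-N}\langle t_2\rangle^3. \tag{24}$$

The exponent $C_1$ can be taken the same in (23) and (24). It does not depend on $N$ or $S$.

*Summation.* Put $t_M=\langle M\rangle^{2p(C_1+1)}$, and fix an integer $L\ge(8p+1)(C_1+1)$. Use (24) before $t_M$ and (23) after $t_M$. The early part is present only if $t_1\le t_M$. For all $t_2\ge t_1\ge0$ we obtain

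$$\langle M_0\rangle^S\|P_{M_0}xI\|_2\lesssim\varepsilon^2M_0^{1/p}M_2^{1/2}\langle M\rangle^{-1}\langle t_1\rangle^{-\gamma}.$$

This is summable over $M_0\lesssim M$, over $M_2\le M$, and over $M$.

### C. Higher interactions and completion of the proof

The rest of $\mathcal N$ is $i|k|^2\omega^{-1}\mathcal C$, where

$$\mathcal C=\frac{r^2\Delta r}{1+r}+\frac12\Big(1-\frac1{(1+r)^2}\Big)|\nabla r|^2 .$$

Commute $x$ through the multipliers and sum (8) over frequencies. The contribution to $\|x(f(t_2)-f(t_1))\|_{H^S}$ is then bounded by the $L^{p'}(t_1,t_2)$ norm of

$$\langle t\rangle\|\mathcal C\|_{W^{S+3,\tilde p}}+\|x\mathcal C\|_{W^{S+3,\tilde p}}.$$

Each monomial has at least three factors and at most $S+5\le N-2$ derivatives. Place the factor with the most derivatives in $L^2$, together with the weight, and use (20).

The other factors have at most $(S+5)/2\le S-5$ derivatives. Place one in $L^p$ and the rest in $L^\infty$, and use (18). The expression above is $\lesssim\varepsilon^3\langle t\rangle^{\gamma-1}$, so its $L^{p'}$ norm is $\lesssim\varepsilon^3\langle t_1\rangle^{-\gamma}$.

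Together with Sec. IV B, this proves

$$\|x(f(t_2)-f(t_1))\|_{H^S}\lesssim\varepsilon^2\langle t_1\rangle^{-\gamma}. \tag{25}$$

For small $\varepsilon$, the case $t_1=0$ strictly improves (17). By continuity, the regularized solution is global and satisfies (18), (20) and (25), uniformly in $K$.

Now let $K\to\infty$. The bounds (20) and the equation give a subsequence that converges in $H^{N-1}$, uniformly on bounded time intervals. The limit solves Eq. (3) and inherits all three estimates.

For uniqueness, start from a time at which another solution agrees with this one. Both are small for a while afterwards. Their difference solves a linear Hamiltonian equation, whose Hamiltonian is half the second variation of $\mathcal H$ averaged over the segment between them. The argument for (21), with $\mathcal F=0$, shows that the difference vanishes.

Estimate (25) defines $f_+$ and gives the weighted convergence. The pointwise bounds follow from (7), applied to $f(t)$ and to $f(t)-f_+$. Finally, $\mathcal H$ is conserved, while

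$$|\mathcal H-\mathcal H_2(f(t))|\lesssim\|r\|_\infty\|Z\|_{H^1}^2\to0 .$$

Hence $\mathcal H=\mathcal H_2(f_+)$. This proves the theorem. ∎

## V. Conclusion

The linear stability found in Ref. [4] extends to global nonlinear stability for every $g>0$ and all magnitudes of the two moments considered there. Up to an error $O(t^{-1-\gamma})$, the late-time density perturbation is a superposition of Bogoliubov waves. Setting $Q=0$ gives the same result for dipolar BECs throughout the range in which all sound velocities are positive.

The proof uses the interaction only through $\omega$, so it extends to other models. Let $\omega^2=|Bk|^2+P(k)$, where $B$ is invertible and $P$ is any positive definite quartic form. For small $\delta$, the form $P-\delta^2|k|^4$ is a sum of squares of quadratic forms, by Hilbert's theorem on ternary quartics [15]. Lemma 3 therefore holds for all such spectra.

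If, in addition, $\sqrt P$ has a positive definite Hessian, then so does $\omega$. Lemma 1 is then immediate, and the theorem follows. This covers the bare $1/|x|^5$ interaction of aligned axial quadrupoles when $mn_0Q^2/\hbar^2$ is small enough, although that interaction is attractive in some directions of $k$.

The theorem concerns the mean-field equation and small perturbations. We have not optimized $N$, and for $\mathbf d=0$, $Q=0$ Ref. [5] needs much less smoothness.

Tensors that violate (4) are not covered. For $T=T_0\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)$, condition (4) reads $T_0^2<2$. If $T_0^2>2$ and $\mathbf d$ lies along the symmetry axis, both transverse curvatures of $\omega$ vanish at a point of that axis, and Lemma 1 fails. Space-time resonances remain absent in that regime, but we have not proved nonlinear stability there.
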